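# Exact critical temperature and finite-size scaling of the bright-soliton transition in the attractive Lieb-Liniger gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The finite-temperature transition between a bright soliton and a gas of attractive bosons in one dimension has so far been derived in models of non-interacting bound clusters. We prove it for the Lieb-Liniger Hamiltonian itself, at every density and coupling, by computing the canonical partition function up to a factor $1+o(1)$. There is exactly one transition, and it is of first order. The critical temperature, the latent heat and the soliton fraction follow from explicit equations. The specific heat has a $\cosh^{-2}$ peak of height proportional to $N^2$, whose position we determine up to $o(1/N)$.

*Keywords:* bright solitons, Lieb-Liniger model, attractive interactions, first-order phase transition, cluster expansion, finite-size scaling

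---

Attractive atoms in a tight wave guide can bind into bright solitons [1,2]. At nonzero temperature, the binding energy of a soliton competes with the entropy that its atoms would gain by spreading over the guide. One may ask whether this competition ends in a sharp transition.

The Mermin-Wagner-Hohenberg theorems [3] restrict long-range order, but they do not exclude a droplet that holds a finite fraction of the particles. Such a transition was found in a phenomenological model of a trapped gas [4]. For the homogeneous gas, Herzog, Olshanii and Castin [5] treated the bound states as independent classical gases. They obtained a first-order transition in the non-degenerate regime and bounded the error in its temperature. Weiss [6] used the same spectrum with Bose statistics, bracketed the transition between two temperatures, and observed numerically a specific heat growing as $N^2$. Both works assume a system much longer than a dimer and neglect the scattering between clusters. For the classical focusing Schrödinger field, soliton condensation has been proved in Refs. [7–9]. Reference [9] finds the threshold and the leading order of $\ln Z$, and leaves the state at the threshold open.

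In this Letter we treat the quantum Hamiltonian without approximating its spectrum and without restricting the density. The main result, Eqs. (26)–(28), is an explicit formula $Z_N=[1+o(1)](Z_{\rm gas}+Z_{\rm sol})$, with
$$Z_{\rm sol}/Z_{\rm gas}=A\,N^2e^{N\Delta}.$$
The function $\Delta$ changes sign at a single temperature $T_c$. The formula gives the order parameter at all temperatures, including $T_c$ itself [Eq. (30)], and the complete shape of the specific-heat peak [Eq. (31)]. The derivation uses the fact that all terms of the cluster expansion are positive for attractive forces. The only input from the Bethe ansatz is the proven Yang-Yang formula for the *repulsive* gas.

In units $\hbar=2m=k_{\rm B}=1$, the Lieb-Liniger Hamiltonian [10] for $n$ bosons on a ring of length $L$ is
$$H=-\sum_{j=1}^n\partial_{x_j}^2-2c\sum_{i<j}\delta(x_i-x_j),\qquad c>0. \tag{1}$$
On the infinite line, its ground state is a soliton of energy [11]
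$$E_n=-c^2n(n^2-1)/12. \tag{2}$$
We study $N$ particles in the limit used in Ref. [6],
$$N\to\infty,\qquad L=N/\rho,\qquad c=\kappa/N, \tag{3}$$
with arbitrary fixed $\rho,\kappa>0$. The parameters of that paper are $E_{\rm gap}=\kappa^2/4$ and $B=(\kappa/4\pi\rho)^2$.

Throughout, $\beta=1/T$ lies in a compact subset of $(0,\infty)$, $\lambda=\sqrt{4\pi\beta}$, and $K$ is an arbitrary fixed constant. Positive constants $C$ (large) and $a$ (small) may depend on this set and on $K,\kappa,\rho$, and may change from line to line. All estimates are uniform in the remaining parameters.

By the Feynman-Kac formula, $Z_n(L)={\rm Tr}\,e^{-\beta H}$ is $1/n!$ times a sum over permutations $\pi$ and an integral over $n$ Brownian paths of duration $\beta$. Path $j$ ends where path $\pi(j)$ begins. The paths carry the weight $\exp[2c\sum_{i<j}\int_0^\beta\delta(x_i-x_j)\,dt]$, in which the integrals are intersection local times. Expanding this exponential marks finitely many contacts between paths, each with a factor $2c$.

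Two paths are *linked* if they share a marked contact or if one continues the other. A *cluster* is a connected set of linked paths. Let $B_n(L)$ be the part of $Z_n(L)$ in which all paths form one cluster. As formal power series,
$$\sum_{n\ge0}Z_n(L)z^n=\exp\sum_{n\ge1}B_n(L)z^n. \tag{4}$$
Let $b_n$ be the corresponding weight per unit length on the line. Both $B_n$ and $b_n$ are power series in $c$ with nonnegative coefficients. The cluster sizes are therefore random variables, and we denote the largest by $n_1$.

A cluster on the line can be wrapped onto the ring of length $L$. If $L/R$ is an integer, a cluster on that ring can in turn be wrapped onto a ring of length $R$. Wrapping preserves weights, because the periodic heat kernel and the periodic $\delta$ function are sums over images. It is injective once the starting point of the first path is fixed, because the links determine how all other paths unwrap. A cluster whose paths miss some point of the ring can always be unwrapped. Hence
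$$b_n\le \frac{B_n(L)}L\le\frac{B_n(R)}R,\qquad 0\le B_n(L)-Lb_n\le B_n^{\rm cov}(L), \tag{5}$$
where $B_n^{\rm cov}$ is the weight of the clusters whose paths cover the whole ring.

To exploit Eq. (5) we need an energy bound on the ring of length $R$. It comes from a periodic version of McGuire's wave function [11]. Let $S(x)=1-2x/R$ on $(0,R)$, extended periodically, and put
$$S_{ij}=S(x_i-x_j),\qquad V_i=\frac c2\sum_{j\ne i}S_{ij},\qquad Y=\sum_{i<j}(1-S_{ij}^2)\ge0.$$
Since $S'=2\delta-2/R$, the inequality $\sum_i\|(\partial_i+V_i)\Psi\|^2\ge0$ gives $H\ge-cn(n-1)/R-\sum_iV_i^2$.

For three distinct points, $(S_{ij}+S_{jk}+S_{ki})^2=1$. Using this for the cross terms gives $\sum_i(\sum_{j\neq i}S_{ij})^2=n(n^2-1)/3-nY$. Thus
$$H\ge E_n-cn^2/R+c^2nY/4. \tag{6}$$
Now set aside a fraction $\epsilon\le1/2$ of the kinetic energy, and apply Eq. (6) with coupling $c/(1-\epsilon)$ to the rest. The partition function of the part set aside is at most $\prod_{k\ne0}(1-e^{-\beta\epsilon k^2})^{-1}\le e^{CR/\sqrt\epsilon}$, with $k\in2\pi\mathbb Z/R$. For $cn\le K$ we obtain
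$${\rm Tr}\,e^{-\beta(H-c^2nY/4)}\le\exp\left[-\beta E_n+C\left(\epsilon n+n/R+R/\sqrt\epsilon\right)\right]. \tag{7}$$
The choice $R=n^{2/5}$, $\epsilon=n^{-2/5}/2$, together with Eq. (5), gives
$$b_n\le\exp\left(\beta c^2n^3/12+Cn^{3/5}\right),\qquad cn\le K. \tag{8}$$

We also need to know that the paths are not too extended. Let $d_j$ be the diameter of the unwrapped path $j$. For small $a$, the Gaussian tails of a Brownian bridge bound the free path integral of $e^{2ad_j^2}$ by a constant times the heat kernel at time $2\beta$. Apply the Cauchy-Schwarz inequality, and use Eq. (7) once at coupling $2c$ and once for the free gas at $2\beta$. For $R\ge1$ and $cn\le K$, this shows that the configurations on the ring $R$ with $\sum_jd_j^2>t$ have total weight at most
$$e^{C(n+R)-at}. \tag{9}$$
Covering the ring $L$ requires $\sum_jd_j^2\ge L^2/n$. So Eqs. (5) and (9), with $R\in[1,2]$, show that $B_n(L)/L\to b_n$ as $L\to\infty$ at fixed $n$ and $c$.

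In the limit (3), the same tools give, for large $N$ and all $n\le N$,
$$0\le B_n(L)-Lb_n\le e^{-\beta E_n-aN}. \tag{10}$$
To prove this, choose $R\in[N^{2/5}/2,N^{2/5}]$ with $L/R$ an integer, and wrap a covering cluster onto the ring $R$. By Eq. (9), for a large constant $M$ the clusters with $\sum_j d_j^2>MN$ contribute at most $e^{-N}$ to $B_n^{\rm cov}(L)$.

For the other covering clusters, fix a time and an arc $J$ of length $R/2$, and suppose that $k$ of the wrapped particles lie in $J$. The preimage of the middle half of $J$ has length $L/4$ and is covered by the paths. A path that lies outside $J$ at the chosen time can reach this preimage only if $d_j\ge R/8$. Therefore
$$L/4\le\sqrt{kMN}+8MN/R .$$
This forces $k\ge\alpha_0N$, with $\alpha_0=1/(64\rho^2M)$.

Take for $J$ the points at distance at least $R/4$ from a given particle. There $1-S^2\ge3/4$, so $Y\ge3\alpha_0^2N^2/8$ at all times. As $n\ge\alpha_0N$, we have $c^2nY/4\ge aN$ at all times. By the Feynman-Kac formula, these clusters weigh at most $(L/R)e^{-\beta aN}$ times the trace in Eq. (7). Taking $\epsilon=N^{-2/5}$ proves Eq. (10).

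The coefficients $b_n$ can be obtained exactly from a recurrence relation. For repulsion, $c<0$, the pressure at fugacity $z$ is given by the Yang-Yang formula [12], proved in Refs. [13]:
$$\beta P=\int\frac{dk}{2\pi}\,\tilde u(k),\qquad e^{\tilde u}-1=z\,e^{-\beta k^2+\mathcal K*\tilde u},\qquad \mathcal K(k)=\frac{|c|}{\pi(c^2+k^2)}.$$
For small $z$, the iteration that defines $\tilde u$ is a contraction, so $\tilde u$ is analytic in $z$.

For small $z$ we also have $\beta P=\sum_nb_nz^n$. This follows from Theorem 2.1 of Ref. [14]: for objects with measure $\mu$ and pair interaction $v\ge0$, the cluster expansion converges absolutely, with a bound $\int e^{\mathsf a}d|\mu|$, provided that $\int v(\omega,\omega')e^{\mathsf a(\omega')}d|\mu|(\omega')\le\mathsf a(\omega)$. Take the objects to be Feynman loops of $\ell$ particles, and $\mathsf a=\ell$. The integral of $v$ over translations of one loop is $2|c|\beta\ell\ell'$, so the criterion holds for small $z$, uniformly in $L\ge1$. The coefficients converge also for $c<0$, because $B_n(L)/L-b_n$ has nonnegative Taylor coefficients in $c$.

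Rewrite the Yang-Yang equation as $\tilde u=-\ln(1-ze^{-\beta k^2+\mathcal K*\tilde u-\tilde u})$ and take its Fourier transform, $u(x)=\sum_{m\ge1}z^mu_m(x)$. With
$$g_\ell(x)=\frac{e^{-x^2/4\beta\ell}}{\lambda\sqrt\ell},\qquad w(x)=e^{c|x|}-1,$$
and with $\exp_*$ denoting the convolution exponential, we find
$$u=\sum_{\ell\ge1}\frac{z^\ell}{\ell}\,g_\ell*\exp_*(\ell\,wu),\qquad b_n=u_n(0). \tag{11}$$
This determines the even functions $u_m$ recursively. Both $b_n$ and $u_n(0)$ are entire in $c$, so Eq. (11) also holds for $c>0$, where every term is nonnegative. Low orders of the attractive fugacity expansion are discussed in Ref. [15].

Iterating Eq. (11) expresses $u_m(x)$ as a sum over rooted trees, as Kato and Wadati [16] found for the repulsive gas. A tree with $k$ labelled vertices is counted with a factor $1/k!$. Each vertex $v$ has a size $\ell_v\ge1$ and a real integration variable $\xi_v$, with $\sum\ell_v=m$ and $\sum\xi_v=x$. It carries the factor $\ell_v^{\deg v-2}g_{\ell_v}(\xi_v)$, and the root carries one more factor $\ell_v$. Each edge carries $w(x_e)$, where $x_e$ is the sum of the $\xi_v$ on the side away from the root.

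At $x=0$ the edge factors do not depend on the root. Summing over the root gives
$$b_n=n\,t_n, \tag{12}$$
where $t_n$ is the sum over unrooted trees.

For $cm\le K$, the product of the edge factors is at most $\exp(K\sum|\xi_v|)$. The solution of $y=-\ln(1-ze^y)$ that vanishes at $z=0$ is analytic there, so the remaining sum over trees grows at most exponentially. Thus
$$\sup_xu_m(x)+\int e^{|x|}u_m\,dx\le C^m. \tag{13}$$
For $cm\le K$ and $c\le1/8$ there is a sharper estimate,
$$\int(1+|x|)\,e^{2c|x|}u_m\,dx\le\exp\left(\beta c^2m^3/3+Cm^{3/5}\right). \tag{14}$$
Since $u_m$ increases with $c$, it suffices to prove this for $c\ge m^{-3/2}/8$. By Eq. (13), the regions $|x|<e^{-Mm}$ and $|x|>Mm$ contribute $O(1)$ if $M$ is large. In the remaining region, the weight in Eq. (14) is $O(m)$ and $\int dx/w\le Cm^{5/2}$. The trees with an edge that splits them into two halves of size $m$ give $\frac12\int wu_m^2\le t_{2m}$. The Cauchy-Schwarz inequality and Eq. (8) now yield Eq. (14).

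We next determine $u_m$ when $m$ is of order $1/c$. Put
$$U(s)=\sum_mz^mU_m(s)=\int_0^\infty e^{sx}u(x)\,dx,\qquad X=e^U.$$
Taking the two-sided Laplace transform of Eq. (11) gives an identity of formal series in $z$,
$$X(s)X(-s)=1+ze^{\beta s^2}X(c+s)X(c-s). \tag{15}$$
At $c=0$ this is Spitzer's factorization [17], and similar relations are known for the quantum Toda chain [18]. For $F(s)=X(s)/X(c-s)$ it reads
$$F(s)=\frac1{X(-s)X(c-s)}+ze^{\beta s^2}F(s+c).$$
Iteration gives
$$X(s)=\sum_{j\ge0}\frac{z^je^{\beta Q_j(s)}X(c-s)}{X(c-s-jc)X(-s-jc)},\qquad Q_j(s)=\sum_{i=0}^{j-1}(s+ic)^2. \tag{16}$$
Write $Q_j=Q_j(0)=c^2(j^3/3-j^2/2+j/6)$. Then $e^{\beta Q_j(s)}$ is the transform of $e^{\beta Q_j}\gamma_j$, where $\gamma_j$ is the normal distribution with mean $\mu_j=\beta cj(j-1)$ and variance $2\beta j$.

Let $f_m=wu_m$. We claim that, for $1/K\le cm\le K$ and $m\to\infty$,
$$\int\left|e^{-\beta Q_m}f_m(x)-\omega_m\left[\gamma_m(x)+\gamma_m(-x)\right]\right|dx\le\frac C{\sqrt m}. \tag{17}$$
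Here $\omega_m=(e^{\beta c^2m^2}-1)\,q(cm)^2+o(1)$, with
$$q(\eta)=\exp\left[-\sum_{\ell\ge1}\frac{{\rm erfc}(\eta\sqrt{\beta\ell})}{2\ell}\right]. \tag{18}$$
In proving this, we call a term *negligible* if it is at most $Ce^{\beta Q_m-am}$.

First consider $|x|\le D=\alpha_1m$. One of the terms in Eq. (11) gives $\int g_jf_m\le b_{m+j}$. With $j=\lfloor m/2\rfloor$, Eq. (8) implies
$$\int_{|x|\le D}f_m\le \exp\left(\frac{D^2}{4\beta j}+\frac9{32}\beta c^2m^3+Cm^{3/5}\right).$$
As $9/32<1/3$, this is negligible for small $\alpha_1$. We fix such an $\alpha_1$, small enough also that $D\le\mu_m/2$.

For $x>D$, take $0<\alpha<1/4$. Split $U=U^<+U^>$, where $U^<$ contains the orders up to $\alpha m$ in $z$. Equation (16) becomes
$$e^{U^>(s)}=\sum_{j\ge0}z^je^{\beta Q_j(s)}T_j(s),\qquad T_j(s)=e^{U(c-s)-U(c-s-jc)-U(-s-jc)-U^<(s)}. \tag{19}$$
Expand the exponentials and collect the order $z^m$. Each term is the transform of a convolution of *pieces* whose orders add up to $m$. A piece is either a Gaussian $e^{\beta Q_j}\gamma_j$ or a measure dominated by $e^{c|x|}u_r$.

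We use the submultiplicative norm $\|\mu\|=\int(1+|x|)e^{c|x|}d|\mu|$. By Eq. (14), a piece of order $r$ has norm at most $\exp(\beta c^2r^3/3+Cr^{3/5})$. The Taylor coefficients $h_r$ of $\exp(4\sum_kz^ke^{Ck^{3/5}})$ are $e^{o(r)}$, because this series converges for $|z|<1$. Hence the measure $T_{j,r}$ at order $z^r$ of $T_j$ satisfies
$$\|T_{j,r}\|\le h_re^{\beta c^2r^3/3}.$$

If all pieces of a term have order at most $(1-\alpha)m$, the cubes of their orders add up to at most $(1-\alpha)^2m^3$. The sum of all such terms is therefore negligible in norm. On the left of Eq. (19), only $U_m$ remains.

On the right, each remaining term has one piece of order above $(1-\alpha)m$. If this piece is not the Gaussian, it comes from one of the first three exponents in $T_j$ and is supported on $x\le0$. By Eq. (13), the other pieces together contribute at most $C^{\alpha m}$ to the integral against $e^{x/2}$, with $C$ independent of $\alpha$. The integral of $e^{cx}$ over $x>D$ against all such terms is thus at most
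$$C^{\alpha m}e^{-D/4}e^{\beta Q_m+o(m)}.$$
This is negligible once $\alpha$ is small. Up to a negligible error in $L^1(D,\infty)$, we therefore have
$$f_m=w\sum_{r<\alpha m}e^{\beta Q_{m-r}}\,\gamma_{m-r}*T_{m-r,r}.$$

For these $r$, the bound $Q_m-Q_{m-r}\ge c^2r(m-r)^2$ gives
$$e^{\beta(Q_{m-r}-Q_m)}\|T_{m-r,r}\|\le h_re^{-\beta c^2m^2r/2}. \tag{20}$$
Differentiating a Gaussian with respect to its mean and its variance shows that
$$\int w(x)\,|\gamma_{m-r}(x-y)-\gamma_m(x)|\,dx\le Cm^{-1/2}(r+|y|)e^{c|y|}.$$
Moreover, $\int|w-w(\mu_m)|\gamma_m\le Cm^{-1/2}$, and $\gamma_m$ has exponentially small mass on $x\le D$. Since $f_m$ is even, Eq. (17) follows with
$$\omega_m=w(\mu_m)\sum_{r<\alpha m}e^{\beta(Q_{m-r}-Q_m)}\int dT_{m-r,r}.$$

To evaluate $\omega_m$, let $cm\to\eta$ along a subsequence. Then $c\to0$, so $u_\ell\to g_\ell/\ell$. It follows that $U_\ell(c)-U_\ell(0)\to0$ and
$$U_\ell(-\eta)\to e^{\beta\ell\eta^2}\,{\rm erfc}(\eta\sqrt{\beta\ell})/2\ell .$$
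Also $e^{\beta(Q_{m-r}-Q_m)}\to e^{-\beta\eta^2r}$. By Eq. (20) and dominated convergence, the sum over $r$ tends to $e^{-2U(-\eta)}$ evaluated at $c=0$ and $z=e^{-\beta\eta^2}$. This is $q(\eta)^2$, and the claim is proved.

Joining two such halves gives the weight of a thermal soliton. For $1/K\le cn\le K$ and $n\to\infty$,
$$b_n=[1+o(1)]\,\frac{\sqrt n}{\lambda}\;q(cn/2)^4\,e^{-\beta E_n}. \tag{21}$$
To derive this, root each tree in $t_n$ at a vertex all of whose branches have size at most $n/2$. Such a vertex exists. It is unique unless an edge splits the tree into equal halves, in which case there are exactly two. Setting $\chi_r=1,\frac12,0$ for $r<n/2$, $r=n/2$, $r>n/2$, we obtain
$$t_n=\sum_{\ell\ge1}\sum_{d\ge0}\frac{\ell^{d-2}}{d!}\sum_{r_1+\dots+r_d=n-\ell}\chi_{r_1}\cdots\chi_{r_d}\,(g_\ell*f_{r_1}*\dots*f_{r_d})(0). \tag{22}$$

Put $\theta=\beta c^2n^2/12$. Call a branch *short* if $r\le n/3$, and *long* otherwise. There are at most two long branches. Equation (14) with $w\le c|x|e^{c|x|}$, and Eq. (17), give respectively
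$$e^{-\theta r}\!\int f_r\le c\,e^{Cr^{3/5}-\theta r/2}\quad(\text{short}),\qquad e^{-\theta r}\!\int f_r\le Ce^{-\theta(n/2-r)}\quad(\text{long}).$$
The terms that contain a short branch thus contribute to $e^{-\theta n}t_n$ at most
$$C\sum_\ell e^{-\theta\ell}(1+C\ell)^2(e^{Cc\ell}-1)=O(1/n).$$
Terms with no short branch and fewer than two long ones have $\ell\ge n/2$ and are exponentially small.

In the terms with exactly two branches, both long, we insert Eq. (17). Since $\sup\gamma_r=O(n^{-1/2})$, its error term contributes $O(1/n)$. Two Gaussians centred on the same side of the origin give an exponentially small contribution. Each of the two opposite pairings gives $g_n(\mu_r-\mu_{r'})$. This is at most $1/(\lambda\sqrt n)$, and asymptotic to it when $n/2-r$ and $n/2-r'$ are bounded. With $\eta=cn/2$ and $\zeta=e^{-\beta\eta^2}$, dominated convergence yields
$$t_n=[1+o(1)]\frac{q(\eta)^4}{\lambda\sqrt n}\left(\frac{1-\zeta}{\zeta}\right)^2\sum_{r+r'<n}\chi_r\chi_{r'}e^{\beta(Q_r+Q_{r'})}.$$
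For $r=n/2-k$ with $k$ bounded, $e^{\beta Q_r}=[1+o(1)]e^{\theta n/2}\zeta^{k+1/2}$. For either parity of $n$, the double sum is then asymptotic to $e^{\theta n}\zeta^2/(1-\zeta)^2$. Since $\theta n=-\beta E_n+o(1)$, Eq. (12) gives Eq. (21).

The factor $q^4$ is absent from the models of Refs. [5,6]. It can be written as
$$q(\eta)^4=\exp\left[\frac2\pi\int\frac{\eta\,dk}{k^2+\eta^2}\ln\left(1-e^{-\beta(k^2+\eta^2)}\right)\right].$$
This is what one would expect from the atom-soliton phase shift $-4\arctan(k/\eta)$ quoted in Ref. [5].

We can now define the critical temperature. Let $p_k(z)=\lambda^{-1}{\rm Li}_{3/2-k}(z)$, so that $p_0/\beta$ and $p_1$ are the pressure and the density of the ideal Bose gas. If a fraction $\nu$ of the atoms is in the soliton, the gas has the fugacity $z_\nu$ determined by $p_1(z_\nu)=\rho(1-\nu)$. Set
$$\phi(\nu)=\frac{\beta\kappa^2\nu^3}{12}+\frac{p_0(z_\nu)}\rho-(1-\nu)\ln z_\nu, \tag{23}$$
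extended continuously to $\nu=1$. The derivative $\phi'(\nu)=\beta\kappa^2\nu^2/4+\ln z_\nu$ has the sign of $1-\psi(\nu)$, where
$$\psi(\nu)=\nu+\rho^{-1}p_1\!\left(e^{-\beta\kappa^2\nu^2/4}\right). \tag{24}$$

The function $\psi$ is strictly convex. Indeed, with $t=\beta\kappa^2\nu^2/4$, $\psi''$ is a positive multiple of $\sum_\ell\ell^{1/2}(2\ell t-1)e^{-\ell t}$. The mean of $\ell$ under the weight $e^{-\ell t}$ exceeds $1/t$, and the increasing factor $\ell^{1/2}$ can only raise it. So the sum is positive.

Furthermore, $\psi(0^+)=\infty$ and $\psi(1)>1$. As $\beta$ grows from $0$ to $\infty$, $\psi(\nu)$ decreases strictly from $\infty$ to $\nu$. Hence there is a $\beta_s$ such that $\phi$ is strictly decreasing for $\beta\le\beta_s$, while $\psi=1$ has exactly two roots for $\beta>\beta_s$. In the latter case, the local maxima of $\phi$ are $\nu=0$ and the larger root $\nu_*$. At this root,
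$$-\phi''(\nu_*)=\rho\,\psi'(\nu_*)/p_2(z_{\nu_*})>0 .$$

The energy per particle,
$$\mathcal E(\nu)=-\partial_\beta\phi(\nu)=-\frac{\kappa^2\nu^3}{12}+\frac{p_0(z_\nu)}{2\beta\rho},$$
decreases strictly with $\nu$. Thus $\Delta(\beta)=\phi(\nu_*)-\phi(0)$ has the positive derivative $\mathcal E(0)-\mathcal E(\nu_*)$. It is negative near $\beta_s$. For large $\beta$ it is positive, since $\phi(1)\to\infty$ while $\phi(0)\le p_0(1)/\rho\to0$. There is therefore exactly one $\beta_c=1/T_c$ at which
$$\psi(\nu_*)=1,\qquad \psi'(\nu_*)>0,\qquad\phi(\nu_*)=\phi(0). \tag{25}$$
We write $\Lambda=\Delta'(\beta_c)>0$.

The main result is that, in the limit (3) and uniformly for $\beta$ in compact sets,
$$Z_N=[1+o(1)]\left(Z_{\rm gas}+Z_{\rm sol}\right), \tag{26}$$
$$Z_{\rm gas}=\sqrt{\frac{\rho}{2\pi Np_2(z_0)}}\;e^{N\phi(0)+2\beta\kappa\rho}, \tag{27}$$
$$Z_{\rm sol}=\frac{N^{3/2}}{\rho\lambda}\sqrt{\frac{\nu_*}{\psi'(\nu_*)}}\;q(\kappa\nu_*/2)^4\,e^{N\phi(\nu_*)+2\beta\kappa\rho(1-\nu_*)^2}. \tag{28}$$
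The term $Z_{\rm sol}$ is omitted for $\beta<\beta_1$, where $\beta_1$ is any fixed value in $(\beta_s,\beta_c)$.

To prove this, we first replace $B_n(L)$ by $Lb_n$ in Eq. (4). We have $b_n\ge e^{-\beta E_n-o(N)}$ uniformly for $n\le N$. This follows from Eq. (21) when $n/N$ is bounded below, and from $b_n\ge b_n|_{c=0}=1/(\lambda n^{3/2})$ when $n/N$ is small. Equation (10) thus gives $B_n(L)=Lb_n[1+O(e^{-aN})]$. There are at most $N$ clusters, so the replacement changes the weight of every partition of $N$ by a factor $1+o(1)$.

Next fix $\bar z\in(z_0,1)$. Call a cluster *small* if $n\le\alpha N$, where now $\alpha$ satisfies $\beta\kappa^2\alpha^2/12<-\frac12\ln\bar z$ and, for $\beta\ge\beta_1$, also $\alpha<\nu_*/2$. Let $c'=\max(c,n^{-3/2})$. Positivity of the Taylor coefficients and Eq. (8) give
$$0\le b_n(c)-b_n(0)-cb_n'(0)\le(c/c')^2b_n(c')\le c^2n^3e^{\beta c^2n^3/12+Cn^{3/5}}.$$
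The trees with one edge give $b_n'(0)=2\beta\lambda^{-2}\sum_{\ell+\ell'=n}(\ell\ell')^{-1/2}$. Hence, uniformly for $|z|\le\bar z$,
$$L\sum_{n\le\alpha N}b_nz^n=Lp_0(z)+\frac{2\beta\kappa}\rho\,p_1(z)^2+O(1/N).$$

Let $G_k$ be the coefficient of $z^k$ in the exponential of this sum, and write $k=N(1-\nu)$. On the circle $|z|=z_\nu$, the real part of $p_0$ has a unique, nondegenerate maximum at $z=z_\nu$. Cauchy's formula and Laplace's method give
$$G_k=[1+o(1)]\,\frac{e^{N\phi(\nu)-N\beta\kappa^2\nu^3/12+2\beta\kappa\rho(1-\nu)^2}}{\sqrt{2\pi Lp_2(z_\nu)}},$$
uniformly for $\nu$ in compact subsets of $[0,1)$. For all $\nu\in[0,1]$, Cauchy's estimate gives $G_k\le Ce^{N\phi(\nu)-N\beta\kappa^2\nu^3/12}$.

The configurations with only small clusters contribute $G_N$, which is Eq. (27).

Suppose there are two or more large clusters, with $n$ particles in total. The cubes of their sizes add up to at most $n^3-6\alpha^3N^3$, and there are at most $1/\alpha$ of them. By Eq. (8), these configurations contribute at most $e^{N\max\phi-aN}$.

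The configurations with one large cluster contribute $\sum_{n>\alpha N}Lb_nG_{N-n}$. The global maximum of $\phi$ is attained only at $0$ or at $\nu_*$. So the terms with $n/N$ outside a neighbourhood of $\nu_*$ also total at most $e^{N\max\phi-aN}$. For $\beta<\beta_1$ this bound applies to the whole sum. Near $\nu_*$ we use Eq. (21) and the formula for $G_k$. The Gaussian sum over $n$ supplies the factor $\sqrt{2\pi N/|\phi''(\nu_*)|}$, which gives Eq. (28). This proves Eq. (26).

The phase diagram follows at once. The free energy per particle tends to $-T\max\phi$. It is analytic except at $T_c$, where the energy per particle jumps by the latent heat $\Lambda$. The weights of the two phases are related by
$$\frac{Z_{\rm sol}}{Z_{\rm gas}}=A\,N^2e^{N\Delta},\qquad A=\frac{q(\kappa\nu_*/2)^4}{\rho\lambda}\sqrt{\frac{2\pi\nu_*p_2(z_0)}{\rho\,\psi'(\nu_*)}}\;e^{-2\beta\kappa\rho\nu_*(2-\nu_*)}. \tag{29}$$
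Since $\alpha$ can be taken arbitrarily small, the proof of Eq. (26) also shows that
$$\lim_{N\to\infty}\frac{\langle n_1\rangle}N=\begin{cases}\nu_*,&T\le T_c,\\[2pt]0,&T>T_c.\end{cases} \tag{30}$$
At $T=T_c$ the soliton phase wins, because of the factor $N^2$ in Eq. (29).

The jump is also visible without reference to path clusters. As $\ln Z_N$ is convex in $\kappa$, its limit may be differentiated for $T\ne T_c$. The interaction energy per particle tends to $-\kappa^2\nu_*^3/6$ below $T_c$ and to zero above it.

For the specific heat $C_N=\beta^2(\langle H^2\rangle-\langle H\rangle^2)$, let $P_N=Z_{\rm sol}/(Z_{\rm gas}+Z_{\rm sol})$. The uniformity of Eq. (26) implies, for every real $t$,
$$\langle e^{-tH/N}\rangle=\frac{Z_N(\beta+t/N)}{Z_N(\beta)}=(1-P_N)e^{-t\mathcal E(0)}+P_Ne^{-t\mathcal E(\nu_*)}+o(1).$$
Convergence of Laplace transforms near $t=0$ implies convergence of moments. Applied along subsequences, this gives
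$$C_N/N^2=\beta^2P_N(1-P_N)\left[\mathcal E(0)-\mathcal E(\nu_*)\right]^2+o(1).$$
The right side tends to zero if $|\beta-\beta_c|>N^{-2/3}$. Otherwise $N\Delta=N\Lambda(\beta-\beta_c)+o(1)$. Writing $A_c=A(\beta_c)$, we obtain, uniformly on compact temperature intervals,
$$\frac{C_N}{N^2}=\frac{(\beta_c\Lambda)^2}{4\cosh^2(\tau/2)}+o(1),\qquad \tau=N\Lambda(\beta-\beta_c)+\ln(A_cN^2). \tag{31}$$
This is the line shape familiar from first-order transitions in lattice models [19]. The peak has height $[1+o(1)](N\beta_c\Lambda/2)^2$ and width of order $1/N$. It lies at
$$T_N=T_c\left[1+\frac{2\ln N+\ln A_c+o(1)}{N\beta_c\Lambda}\right]. \tag{32}$$

Two limits of Eq. (25) connect these results with earlier work. For $\kappa/\rho\to\infty$, the gas is non-degenerate and $\nu_*\to1$. To leading order, coexistence means $\beta\kappa^2/12=1-\ln(\rho\lambda)$, so that
$$T_c\simeq\frac{\kappa^2}{6\,W(e^2\kappa^2/24\pi\rho^2)},$$
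with $W$ the Lambert function. This is the two-phase estimate of Ref. [5] and the upper temperature $T_2^{(\infty)}$ of Ref. [6].

For $\kappa/\rho\to0$ at fixed $y=\beta\kappa\rho$, the leading terms of the polylogarithms give
$$\phi(\nu)-\phi(0)\simeq\frac\kappa\rho\left[\frac{y\nu^3}{12}-\frac{\nu}{4y(1-\nu)}\right].$$
Hence $T_c\simeq2\kappa\rho/9$, and $\nu_*\simeq2/3$ at the transition. This is the classical-field regime, where the variational problem has the form found in Ref. [9].

At finite $\kappa/\rho$, independent clusters do not reproduce the gas phase. They give dimers alone the weight $\sqrt2/\lambda$ per unit length, whereas the full coefficient $b_2$ tends to $2^{-3/2}/\lambda$ in the limit (3).

In summary, the attractive Lieb-Liniger gas in the limit (3) has exactly one finite-temperature transition for every density and coupling. It is of first order and occurs at the temperature given by Eq. (25). Above it, the free energy is that of an ideal Bose gas. At and below it, a fraction $\nu_*$ of the atoms forms a single cluster with the binding energy of a bright soliton. Equations (26)–(28) give the partition function with all prefactors, and Eqs. (31) and (32) turn the numerically observed $N^2$ peak of the specific heat into an exact scaling law.

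---

[1] L. Khaykovich *et al.*, Science **296**, 1290 (2002).

[2] K. E. Strecker, G. B. Partridge, A. G. Truscott and R. G. Hulet, Nature **417**, 150 (2002).

[3] N. D. Mermin and H. Wagner, Phys. Rev. Lett. **17**, 1133 (1966); P. C. Hohenberg, Phys. Rev. **158**, 383 (1967).

[4] V. Dunjko *et al.*, *No-soliton–soliton phase transition in a trapped one-dimensional Bose gas*, arXiv:cond-mat/0306514.

[5] C. Herzog, M. Olshanii and Y. Castin, C. R. Physique **15**, 285 (2014), arXiv:1311.3857.

[6] C. Weiss, *Finite-temperature phase transition in a homogeneous one-dimensional gas of attractive bosons*, arXiv:1610.09070.

[7] L. Tolomeo and H. Weber, *Phase transition for invariant measures of the focusing Schrödinger equation*, arXiv:2306.07697.

[8] J. Forlano, T. Oh, M. Okamoto and L. Tolomeo, *Soliton condensation for focusing NLS. Part I*, arXiv:2612.23113.

[9] J. Forlano, F. Höfer and L. Tolomeo, *Soliton condensation for focusing NLS. Part II*, arXiv:2612.22922.

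[10] E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963).

[11] J. B. McGuire, J. Math. Phys. **5**, 622 (1964).

[12] C. N. Yang and C. P. Yang, J. Math. Phys. **10**, 1115 (1969).

[13] T. C. Dorlas, J. T. Lewis and J. V. Pulé, Commun. Math. Phys. **124**, 365 (1989); T. C. Dorlas, Commun. Math. Phys. **154**, 347 (1993). The first paper proves the formula given completeness of the Bethe states, and the second proves completeness.

[14] S. Poghosyan and D. Ueltschi, J. Math. Phys. **50**, 053509 (2009).

[15] *Free energy from forward scattering in 1+1d*, arXiv:2408.00729, Sec. 5.2.

[16] G. Kato and M. Wadati, *Graphical representation of the partition function for a 1-D delta-function Bose gas*, arXiv:cond-mat/0212323.

[17] F. Spitzer, Trans. Amer. Math. Soc. **82**, 323 (1956).

[18] K. K. Kozlowski and J. Teschner, *TBA for the Toda chain*, arXiv:1006.2906.

[19] C. Borgs and R. Kotecký, J. Stat. Phys. **61**, 79 (1990).
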